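\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title{Tightness and the filtered contact class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{tight, contact structure, spectral order, Heegaard Floer
homology, partial open book, hyperbolic $3$-manifold}

\subjclass{Primary 57K33; Secondary 57R58, 57K32.}

\begin{abstract}
We construct tight contact structures on hyperbolic rational homology
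spheres whose Heegaard Floer contact class vanishes and whose spectral
order is zero. This answers a question of Kutluhan, Mati\'c, Van
Horn-Morris and Wand. In fact the contact generator bounds within its
own filtration level, as it does for an overtwisted contact structure.
\end{abstract}

\maketitle

Let $(M,\xi)$ be a closed contact $3$-manifold and let $(S,h)$ be a
supporting open book. A basis of arcs on $S$ determines a Heegaard
diagram for $-M$ with a distinguished generator $\x$, which represents
the Ozsv\'ath--Szab\'o contact class $c(M,\xi)\in\widehat{HF}(-M)$
\cite{OSz1,HKM1}. Following Hutchings' appendix to \cite{LW},
Kutluhan, Mati\'c, Van Horn-Morris and Wand \cite{KMVW} sort the
holomorphic curves in this diagram by an index $J_+$ and write the
differential as $\bdry=\bdry_0+\bdry_1+\cdots$. Then
$$\bdry_u=\bdry_0+u\,\bdry_1+u^2\,\bdry_2+\cdots$$
is a differential on $\widehat{CF}\otimes\F[u]$, where $\F=\Z/2\Z$.
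The {\em spectral order} $o(M,\xi)\in\Z^{\geq0}\cup\{\infty\}$ records
when $\x$ dies in the associated spectral sequence, minimized over
open books and collections of arcs. In particular, $o(M,\xi)=0$ if
$\x$ is a $\bdry_0$-boundary. We call $(M,\xi)$ {\em null} if $\x$ is a
$\bdry_u$-boundary for some choice of open book, basis and almost
complex structure. Overtwisted contact structures are null, because of
the bigon supplied by a negative Hopf band.

All $3$-manifolds below are oriented and all contact structures are
positive and cooriented. Floer homology has coefficients in $\F$ when
no others are specified. The basic properties of the spectral order
are as follows \cite{KMVW}:

\begin{thm}[Kutluhan--Mati\'c--Van Horn-Morris--Wand]
The spectral order is $0$ for overtwisted contact structures, is
$\infty$ for Stein fillable ones, and does not decrease under
Legendrian surgery.
\end{thm}

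Neither $c$ nor $o$ detects tightness alone. The contact class
vanishes in the presence of Giroux torsion \cite{GHV}, and also for
some tight structures on hyperbolic manifolds \cite{BE}. On the other
hand, \cite{KMVW} contains examples with $o=0$ which are tight because
$c\neq0$. (Avdek \cite{Av} found a similar phenomenon in contact
homology.) It is asked in \cite{KMVW} whether the two invariants
suffice together: do $c(M,\xi)=0$ and $o(M,\xi)=0$ force $\xi$ to be
overtwisted? Our main result shows that even nullity does not.

\begin{thm}\label{thm: main}
There are infinitely many closed hyperbolic rational homology
$3$-spheres which carry a contact structure that is both tight and
null.
\end{thm}

\begin{cor}\label{cor: question}
Infinitely many closed hyperbolic $3$-manifolds carry a tight contact
structure with $o=0$ whose contact class vanishes over $\F$, and with
any twisted coefficients over $\F$.
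\end{cor}

\begin{proof}
Suppose that $\x=\bdry_ub$. Setting $u=0$ gives $o=0$, and setting
$u=1$ gives $c=0$. On a rational homology sphere $H_2(M;\Z)=0$, so a
twisted complex is obtained from the untwisted one by extension of
scalars.
\end{proof}

If one asks only for $c=0$ and $o=0$, and allows reducible manifolds,
it is enough to form the connected sum of an example from \cite{KMVW}
with a tight structure that has Giroux torsion. Theorem~\ref{thm:
main} rules out the natural ways of repairing the question: requiring
the manifold to be irreducible or atoroidal, twisting the
coefficients, or requiring a single filtered chain to account for both
vanishings. We also show that, after connected sums with one fixed
manifold, nullity carries no more information than the contact class.

\begin{thm}\label{thm: sum}
There is a contact rational homology sphere $Z$ with the following
property. For every closed contact $3$-manifold $M$, we have $c(M)=0$
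if and only if the connected sum of $M$ with some number of copies of
$Z$ is null. Moreover $c(Z)\neq0$, so these connected sums are tight
whenever $M$ is.
\end{thm}

The proofs use two compact pieces with convex boundary. The first is a
genus two handlebody $H$ whose contact class is nonzero, but whose
generator $\x$ is homologous to a multiple of $u$. The second is a
hyperbolic manifold $N$ for which $u^k\x$ is a boundary. A manifold
containing $N$ and $k$ copies of $H$ is then null. Tightness is proved
with twisted coefficients in a $4$-fold cover. Thus we leave open
whether the Floer invariants of all finite covers can fail together on
a tight hyperbolic manifold.

Section~\ref{section: preliminaries} recalls the tools we need.
Section~\ref{section: sutured} treats gluing and $u$-torsion. In
Section~\ref{section: proof} we prove Theorems~\ref{thm: main}
and~\ref{thm: sum}, assuming the existence of $H$ and $N$. These are
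constructed in Section~\ref{section: pieces}.

\section{Preliminaries}\label{section: preliminaries}

We often omit the contact structure and the dividing set from the
notation. For a contact manifold $N$ with convex boundary and dividing
set $\Gamma$, we write $c(N)\in SFH(-N,-\Gamma)$ for the contact class
of \cite{HKM2}.

\subsection{Partial open books}

We describe a partial open book \cite{HKM2}, together with a basis, by
a triple $(S,\mathbf a,\mathbf b)$. Here $S$ is a compact oriented
surface without closed components. Each of
$\mathbf a=\{a_1,\dots,a_n\}$ and $\mathbf b=\{b_1,\dots,b_n\}$ is a
collection of disjoint properly embedded arcs, and
$\bdry a_i=\bdry b_i$. The partial monodromy carries a neighborhood of
$a_i$ to a neighborhood of $b_i$. The associated contact manifold is
obtained from the product contact handlebody $S\times[0,1]$ by
attaching a contact $2$-handle along the curve formed by
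$a_i\times\{1\}$ and $b_i\times\{0\}$, for each $i$; see \cite{BS1}.
The two halves $R_+$ and $R_-$ of its boundary are $S$ cut along
$\mathbf a$ and $S$ cut along $\mathbf b$.

Every compact connected contact manifold with nonempty convex boundary
arises in this way. If it is the complement of a Darboux ball in a
closed manifold $M$, then $R_\pm$ are disks. In that case the triple
amounts to an open book for $M$ with a basis of arcs.

To form the Heegaard diagram $(\Sigma,\beta,\alpha)$, push the
endpoints of $b_i$ slightly to the right of those of $a_i$, as seen
looking into $S$. Attach a $1$-handle to $S$ at the two pairs of
endpoints, and close up $a_i$ and $b_i$ over the handle to curves
$\alpha_i$ and $\beta_i$ which cross there once, at a point $x_i$. We
put $\x=(x_1,\dots,x_n)$.

A {\em domain} is an integral combination of those components of
$\Sigma-\alpha-\beta$ which do not meet $\bdry\Sigma$. It is {\em
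positive} if its multiplicities are nonnegative. At each intersection
point $p$, two opposite quadrants are {\em initial} and the other two
are {\em final}. Let $\delta_p(D)$ be the sum of the multiplicities of
$D$ in the initial quadrants minus the sum in the final ones. Then $D$
goes from a generator $\y$ to a generator $\w$ when
\begin{equation}\label{eqn: corner}
\delta_p(D)=\begin{cases}1,& p\in\y-\w,\\ -1,& p\in\w-\y,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Both initial quadrants at $x_i$ belong to regions which meet
$\bdry\Sigma$. This is why the diagram is admissible and $\x$ is a
cycle.

Let $|\y|$ denote the number of cycles of the permutation determined
by $\y$. For a domain $D$ from $\y$ to $\w$, with Euler measure
$e(D)$, the Maslov index \cite{Li} and the index $J_+$ are
$$\mu(D)=e(D)+n_\y(D)+n_\w(D),\qquad
J_+(D)=\mu(D)-2e(D)+|\y|-|\w|.$$
Both are additive under concatenation. If $D$ contributes to the
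differential, then $J_+(D)$ is even and nonnegative, and $\bdry_\ell$
is the part of the differential with $J_+=2\ell$. See \cite{KMVW}, and
\cite{JK} for manifolds with boundary. We denote by
$C_u(S,\mathbf a,\mathbf b)$ the resulting complex over $\F[u]$. Our
$u$ is the inverse of the variable in \cite{KMVW}. As in the closed
case, a contact manifold with convex boundary is {\em null} if $\x$ is
a boundary in one of these complexes.

\subsection{Twisted coefficients}

Let $\Lambda$ be the field of fractions of the group ring $\F[\R]$,
whose monomials we write as $t^r$. For $M$ closed and
$\omega\in H^2(M;\R)$, let $\Lambda_\omega$ denote $\Lambda$ with
$A\in H_2(M;\Z)$ acting as $t^{\omega(A)}$. There is a contact class
$c(M;\Lambda_\omega)\in\widehat{HF}(-M;\Lambda_\omega)$, defined up to
a unit \cite{OSz2}. We call $M$ {\em detected} if this class is nonzero
for some $\omega$. A detected contact manifold is tight. A rational
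homology sphere is detected exactly when $c(M)\neq0$.

\begin{lemma}\label{lemma: detected}
\mbox{}
\be
\item A connected sum of detected manifolds is detected.
\item Legendrian surgery on a detected manifold yields a detected
manifold.
\item For $n\geq1$, the structure
$\xi_n=\ker(\cos(2\pi nz)\,dx-\sin(2\pi nz)\,dy)$ on $T^3=\R^3/\Z^3$
is detected.
\ee
\end{lemma}

\begin{proof}
(1) For a boundary connected sum of open books, the complex is the
tensor product of the two complexes over the field $\Lambda$, and $\x$
is the product of the two contact generators.

(2) Let $W$ be the trace of the surgery, a cobordism from $M$ to $M'$.
Since $H^3(W,M;\R)=0$, any class $\omega$ on $M$ extends over $W$. The
extension defines a map
$\widehat{HF}(-M';\Lambda_\omega)\to\widehat{HF}(-M;\Lambda_\omega)$
\cite{OSz2}, which takes the contact class to a unit multiple of the
contact class. Indeed, in the proof of naturality in \cite{HKM1} just
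one triangle contributes to the image of $\x$, and twisting weights
that triangle by a monomial.

(3) The structure $\xi_1$ bounds the Stein domain $T^2\times D^2$,
which has two $1$-handles and one $2$-handle. The class
$\omega=[dx\wedge dy]$ extends over it and vanishes on the union of
the $0$- and $1$-handles. The standard structure on
$\#^2(S^1\times S^2)$ has nonzero untwisted class, so the argument for
(2) gives $c(T^3,\xi_1;\Lambda_\omega)\neq0$. By a theorem of Ghiggini
and Honda \cite[Theorem~2]{GH}, a full Lutz twist along a
pre-Lagrangian torus $T$ multiplies the twisted contact class by
$t^{\omega(T)}-1$. Now $\xi_n$ is obtained from $\xi_1$ by $n-1$ such
twists along $\{z=0\}$, and $t-1$ is invertible in $\Lambda$.
\end{proof}

We will also need to close up a manifold with boundary.

\begin{thm}[Baldwin--Sivek \cite{BS2}]\label{thm: closure}
Let $N$ be a compact connected contact manifold with nonempty convex
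boundary and $c(N)\neq0$. Then $N$ embeds in a closed detected contact
manifold.
\end{thm}

More precisely, Baldwin and Sivek construct a contact closure $Y$ of
$N$. They identify $SFH(-N,-\Gamma)$, tensored with a Novikov field,
with a summand of the twisted group $HF^+(-Y)$, by an isomorphism
which matches the contact classes. The contact class in $HF^+$ is the
image of the one in $\widehat{HF}$, so $Y$ is detected.

\subsection{Excellent manifolds}

A compact connected $3$-manifold is {\em excellent} if it is Haken, is
not a ball, has incompressible boundary, and contains no essential
torus or annulus. A properly embedded $1$-manifold is excellent if its
exterior is. We use the following results of Myers \cite{My} and
Thurston \cite{Th}.

\be
\item[(E1)] In a compact connected $3$-manifold with no spheres in its
boundary, every knot is homotopic to an excellent knot, and every
properly embedded arc is homotopic rel endpoints to an excellent arc.
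The manifold is allowed to be reducible.
\item[(E2)] The union of two excellent manifolds along a boundary
component of genus at least two is excellent. A closed excellent
manifold is hyperbolic.
\item[(E3)] If the boundary of an excellent manifold consists of a
torus and a surface of genus two, then all but finitely many Dehn
fillings of the torus are excellent.
\ee

For (E3), apply the hyperbolic Dehn filling theorem to the double
along the genus two surface.

\section{Sutured Floer homology and the variable $u$}
\label{section: sutured}

The first lemma is the gluing construction of Honda, Kazez and Mati\'c
\cite{HKM3}. Its compatibility with $J_+$ was used by Juh\'asz and
Kang \cite{JK} to compare spectral orders. We give the proof because
we need the statement at the level of chains.

\begin{lemma}\label{lemma: gluing}
Let $N_0\subset\Int N$ be compact contact manifolds with convex
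boundary and no closed components, and suppose that $N-\Int N_0$ is
connected. For every triple $(S,\mathbf a,\mathbf b)$ describing
$N_0$, there is a triple $(S',\mathbf a',\mathbf b')$ describing $N$
and an $\F[u]$-linear chain map
$$C_u(S,\mathbf a,\mathbf b)\to C_u(S',\mathbf a',\mathbf b')$$
which takes the contact generator to the contact generator. In
particular, if $N_0$ is null, then so is $N$.
\end{lemma}

\begin{proof}
We first recall why $N$ is obtained from $N_0$ by attaching contact
$1$- and $2$-handles. By connectedness there is a smooth handle
decomposition with only these indices. Make the cores of the
$1$-handles and the cocores of the $2$-handles Legendrian, with
endpoints on the dividing sets of $\bdry N_0$ and $\bdry N$,
respectively. Their standard neighborhoods are contact handles. What
remains is a thickened surface, which decomposes into bypass
attachments \cite{Ho}, and a bypass attachment consists of a contact
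$1$-handle and a contact $2$-handle \cite{Oz}.

Neither kind of handle disturbs the arcs already present. Slide the
points where the attaching sphere meets the dividing set until they
lie on $\bdry S$, away from the arcs. A contact $1$-handle then adds a
band to $S$. The attaching curve of a contact $2$-handle consists of
an arc in $R_+$ and an arc in $R_-$, and we add these to $\mathbf a$
and $\mathbf b$. We obtain a diagram for $N$ which contains the given
one. Let $x_{n+1},\dots,x_m$ be the new coordinates of the contact
generator, and define the map on generators by
$$\y\mapsto(\y,x_{n+1},\dots,x_m).$$

Let $D$ be a positive domain starting at $(\y,x_{n+1},\dots,x_m)$, and
let $j>n$. By \eqref{eqn: corner} we have $\delta_{x_j}(D)\geq0$. The
initial quadrants at $x_j$ have multiplicity zero, so the final ones
do too, and $x_j$ is a coordinate of the terminal generator. The parts
of $\bdry D$ on $\alpha_j$ and on $\beta_j$ are therefore cycles. They
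vanish near $x_j$, and hence vanish identically. Thus $D$ is a domain
in the smaller diagram. Conversely, every domain in the smaller
diagram is a domain in the larger one.

Choose the almost complex structure for the larger diagram to extend
the given one. In the cylindrical formulation \cite{Li}, the
holomorphic representatives of $D$ in the two diagrams differ only by
constant strips at the points $x_j$, $j>n$. The numbers $e(D)$ and
$\mu(D)$ are unchanged, and each of the two generators acquires $m-n$
cycles, so $J_+(D)$ is unchanged. Hence the map commutes with
$\bdry_u$.
\end{proof}

Next we interpret the vanishing of the ordinary contact class.

\begin{lemma}\label{lemma: torsion}
If $c(N)=0$, then for every triple describing $N$ there is an integer
$k\geq1$ such that $u^k\x$ is a $\bdry_u$-boundary.
\end{lemma}

\begin{proof}
Let $P$ be a domain from $\x$ to $\x$. At each $x_i$ its initial
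multiplicities are zero, and its final multiplicities have sum zero by
\eqref{eqn: corner}. Hence $n_\x(P)=0$, so $\mu(P)=e(P)$ and
$J_+(P)=-\mu(P)$.

We work in the summand spanned by the generators $\y$ which admit a
domain $D$ to $\x$, not necessarily positive. By the above and
additivity,
$$\deg\y=J_+(D)+\mu(D)$$
is independent of $D$. We have $\deg\x=0$, and $\bdry_\ell$ lowers the
degree by $2\ell+1$. If we set $\deg u=2$, then $\bdry_u$ is
homogeneous of degree $-1$.

Write $\x=\bdry(\y_1+\dots+\y_r)$. Since $\bdry$ changes the parity of
the degree, we may assume that all the $\y_j$ have odd degree. For
large $k$, the chain
$$b=\sum_j u^{(2k+1-\deg\y_j)/2}\,\y_j$$
has coefficients in $\F[u]$. Both $\bdry_ub$ and $u^k\x$ are
homogeneous of degree $2k$, and they agree at $u=1$. A homogeneous
chain is determined by its degree and its value at $u=1$, so
$\bdry_ub=u^k\x$.
\end{proof}

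Call a connected contact manifold with convex boundary {\em divisible}
if, in one of its complexes, $\x$ is homologous to $u\w$ for some
cycle $\w$.

\begin{lemma}\label{lemma: product}
Let $N$ be a compact connected contact manifold with nonempty convex
boundary and $c(N)=0$. There is an integer $k\geq1$ with the following
property. If a closed contact manifold $M$ contains pairwise disjoint
submanifolds $N,H_1,\dots,H_k$ with connected complement, and each
$H_j$ is divisible, then $M$ is null.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma: torsion}, we may write $u^k\x_0=\bdry_ub$ in a
complex for $N$. Let $\x_j$ be homologous to $u\w_j$ in a complex for
$H_j$. The complex of the disjoint union
$N_0=N\sqcup H_1\sqcup\dots\sqcup H_k$ is the tensor product of these
complexes over $\F[u]$. Its contact generator
$\x_0\otimes\x_1\otimes\dots\otimes\x_k$ is homologous to
$$u^k\,\x_0\otimes\w_1\otimes\dots\otimes\w_k
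=\bdry_u(b\otimes\w_1\otimes\dots\otimes\w_k).$$
Thus $N_0$ is null. Remove a Darboux ball from $M-N_0$ and apply
Lemma~\ref{lemma: gluing}.
\end{proof}

\section{Proof of Theorems~\ref{thm: main} and~\ref{thm: sum}}
\label{section: proof}

Here we assume the next two propositions, whose proofs occupy
Section~\ref{section: pieces}. By a {\em torsion layer} we mean an
embedded copy of $T^2\times[0,1]$ with the contact structure
$\ker(\cos(2\pi z)\,dx-\sin(2\pi z)\,dy)$.

\begin{prop}\label{prop: handlebody}
There is a divisible contact manifold $H$ with $c(H)\neq0$ whose
underlying manifold is a handlebody of genus two.
\end{prop}

\begin{prop}\label{prop: knot}
Let $N_0$ be a compact connected contact manifold whose boundary is a
convex surface of genus two and whose interior contains a torsion
layer. Then $N_0$ contains a null-homotopic Legendrian knot $K$, with
$tb(K)<0$, such that the result $N$ of Legendrian surgery on $K$ is
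excellent and has $c(N)=0$.
\end{prop}

\begin{lemma}\label{lemma: Z}
The handlebody $H$ embeds in a contact rational homology sphere $Z$
with $c(Z)\neq0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: closure}, $H$ embeds in a closed detected
manifold. If its first Betti number is positive, choose a knot of
infinite order in homology. Since $H$ is a regular neighborhood of a
graph, we can isotope the knot off $H$ and then make it Legendrian.
Legendrian surgery on it lowers the first Betti number by one and
leaves $H$ intact. The result is detected by Lemma~\ref{lemma:
detected}(2). After finitely many steps we reach a detected rational
homology sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sum}]
Take $Z$ from Lemma~\ref{lemma: Z}. If $c(M)=0$, let $N$ be the
complement of a Darboux ball in $M$, and take $k$ from
Lemma~\ref{lemma: product}. The connected sum of $M$ with $k$ copies
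of $Z$ contains $N$ and $k$ copies of $H$, with connected complement,
and so it is null. If $c(M)\neq0$, then every such connected sum has
nonzero contact class and is not null. The last assertion follows from
Colin's theorem that connected sums preserve tightness \cite{Co}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
\n{\em Step 1: a flat manifold.} Give $(\R^2/\Z^2)\times\R$ the
contact form $\cos(2\pi z)\,dx-\sin(2\pi z)\,dy$. The free involutions
$$\sigma_1(x,y,z)=(x+\tfrac12,-y,-z),\qquad
\sigma_2(x,y,z)=(-x,y+\tfrac12,\tfrac52-z)$$
preserve this form and generate a free action of the infinite dihedral
group. Let $X$ be the quotient. Since $(\sigma_2\sigma_1)^2$ is
translation of $z$ by $5$, there is a regular $4$-fold covering
$$(T^3,\xi_5)\to X.$$
No nonzero combination of $dx,dy,dz$ is invariant under both
involutions, so $X$ is a rational homology sphere. The region
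$0<z<\frac54$ embeds in $X$. Its subset $\frac18\leq z\leq\frac98$
makes one full turn starting from a rational slope, and is therefore a
torsion layer.

\s\n{\em Step 2: the construction.} Let $V\subset X$ be a genus two
handlebody with convex boundary, contained in a Darboux ball which
misses the torsion layer. Apply Proposition~\ref{prop: knot} to
$X-\Int V$. We obtain a knot $K_1$ and an excellent manifold $N$ with
$c(N)=0$. Let $k$ be the integer given by Lemma~\ref{lemma: product}.

Let $E$ be the interior connected sum of $V$ with $k$ copies of $Z$,
formed away from the handlebodies $H_1,\dots,H_k$ in those copies. By
(E1), $E$ contains an excellent null-homotopic knot $K_2$. Isotope it
off the $H_j$, make it Legendrian, and stabilize it $m$ times. Let
$E_m$ be the result of Legendrian surgery on this knot, and put
$$M_m=N\cup_{\bdry V}E_m.$$
Thus $M_m$ is obtained from $X\#kZ$ by Legendrian surgery on
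$K_1\cup K_2$, where $kZ$ denotes the connected sum of $k$ copies of
$Z$.

\s\n{\em Step 3: the topology of $M_m$.} The surgery coefficient of
$K_2$ tends to $-\infty$ with $m$. By (E3), $E_m$ is excellent for
large $m$, and then $M_m$ is hyperbolic by (E2). The knots $K_1$ and
$K_2$ are null-homologous on opposite sides of $\bdry V$, so their
linking number is zero. Consequently
$$|H_1(M_m;\Z)|=|H_1(X\#kZ;\Z)|\cdot|tb(K_1)-1|\cdot|tb(K_2)-1|$$
for large $m$. These orders are finite and unbounded, so we get
infinitely many rational homology spheres.

\s\n{\em Step 4: $M_m$ is null.} It contains $N,H_1,\dots,H_k$
disjointly. Each of these has connected boundary, so their complement
is connected and Lemma~\ref{lemma: product} applies.

\s\n{\em Step 5: $M_m$ is tight.} The covering from Step 1 induces a
$4$-fold contact covering
$$(T^3,\xi_5)\#4kZ\to X\#kZ.$$
Its total space is detected by Lemma~\ref{lemma: detected}(1) and (3).
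Since $K_1$ and $K_2$ are null-homotopic, their preimage is a
Legendrian link with eight components, each of which maps
homeomorphically to its image. Legendrian surgery on this link yields
a $4$-fold contact cover of $M_m$. By Lemma~\ref{lemma: detected}(2)
the cover is detected, hence tight. An overtwisted disk in $M_m$ would
lift to it, so $M_m$ is tight.
\end{proof}

\section{Construction of $H$ and $N$}\label{section: pieces}

\subsection{Two hexagons}

The handlebody $H$ is designed so that its differential has two terms.
Both come from hexagons, and they differ in their effect on the cycles
of a permutation.

\begin{proof}[Proof of Proposition~\ref{prop: handlebody}]
Indices are taken modulo $3$. Place points $y_1,y_2,y_3$ from west to
east on the equator of $S^2$. Draw a hexagon $A$ in the northern
hemisphere and a hexagon $B$ in the southern hemisphere, each meeting
the equator exactly in these three points, with vertices in cyclic
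order
$$A:\ p_1,y_1,p_2,y_2,p_3,y_3,\qquad\qquad
B:\ y_1,w_1,y_2,w_2,y_3,w_3.$$
Their twelve sides form six paths
$$a_i:\ p_i\to y_i\to w_i,\qquad\qquad
b_i:\ p_i\to y_{i-1}\to w_{i-2}.$$
At $y_i$, the path $a_i$ runs from northwest to southeast and
$b_{i+1}$ runs from northeast to southwest. We draw them so that they
cross transversely. Then $A$ and $B$ occupy opposite quadrants at
$y_i$.

Let $S_0$ be a regular neighborhood of $A\cup B$, trimmed so that the
points $p_i$ lie on its boundary. It is a pair of pants. Orient it so
that $b_i$ leaves $p_i$ to the right of $a_i$; by symmetry one
orientation works for all $i$. Prolong each of the six paths a little
beyond its last vertex, until it reaches $\bdry S_0$. Now $a_i$ and
$b_{i+2}$ cross at $w_i$.

For each $i$, attach an orientable band to $S_0$ with one foot at the
new end of $a_i$ and the other at the new end of $b_i$. Continue the
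two arcs into the band until they meet at the midpoint of one of its
free sides. Of the two sides, choose the one for which $b_i$ leaves
this common endpoint to the right of $a_i$. Call the resulting surface
$S$, and let $H$ be the contact manifold of the triple
$(S,\mathbf a,\mathbf b)$.

An arc crossing the $i$th band near its first foot meets $a_i$ once
and misses the other five arcs. Its product with $[0,1]$ is a disk
which meets the attaching curve of the $i$th $2$-handle once and
misses the other attaching curves. Thus the three $2$-handles smoothly
cancel the three bands. Hence $H$ is diffeomorphic to
$S_0\times[0,1]$, a handlebody of genus two.

Since $b_i$ lies to the right of $a_i$ at both ends, pushing its
endpoints creates no new intersections in $S$. The Heegaard diagram
has nine intersection points:
$$x_i\in\alpha_i\cap\beta_i,\qquad y_i\in\alpha_i\cap\beta_{i+1},
\qquad w_i\in\alpha_i\cap\beta_{i+2}.$$
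The corner of $A$ at $p_i$ extends into the $i$th handle and becomes a
final quadrant at $x_i$. The other final quadrant at $x_i$ opens into
the $i$th band, where it reaches the opposite free side. So $A$ and
$B$ are the only regions which do not meet $\bdry\Sigma$.

Initial and final corners alternate around a polygon. Hence $A$ and
$B$ occupy the two initial quadrants at each $y_i$. By \eqref{eqn:
corner}, a positive domain $rA+sB$ between generators has $r+s\leq1$.
The only nonzero positive domains are therefore $A$, which goes from
$\y=(y_1,y_2,y_3)$ to $\x$, and $B$, which goes from $\y$ to
$\w=(w_1,w_2,w_3)$. Each is an embedded hexagon with convex corners.
It has $e=-\frac12$ and $\mu=1$, and it contributes $1$ to the
differential \cite[Section~9]{Ra}.

The permutation of $\x$ is the identity, while those of $\y$ and $\w$
are $3$-cycles. Thus
$$J_+(A)=1+1+1-3=0,\qquad J_+(B)=1+1+1-1=2.$$
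We conclude that
$$\bdry_u\y=\x+u\,\w,$$
and that $\bdry_u$ vanishes on the other five generators. So $H$ is
divisible. At $u=1$ the only nonzero boundary is $\x+\w$, and hence
$c(H)\neq0$.
\end{proof}

\subsection{Removing the tori}

Legendrian surgery on an arbitrary excellent knot may turn a vanishing
contact class into a nonvanishing one. We avoid this by choosing a
knot which becomes local after two further Legendrian surgeries.

\begin{proof}[Proof of Proposition~\ref{prop: knot}]
We write $N_0(L)$ for the result of Legendrian surgery on a link $L$.
Let $J=J_1\cup J_2$ consist of Legendrian unknots in two disjoint
Darboux balls which miss the torsion layer. In the $i$th ball take a
push-off of $J_i$ with the surgery framing, and let $U_i$ be a thin
tubular neighborhood of the push-off. In $N_0(J)$, a longitude of
$U_i$ bounds a disk $\Delta_i$. This disk is the union of a thin
annulus and a meridian disk of the $i$th surgery torus.

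By (E1), there is an excellent arc $\gamma$ in
$N_0-\Int(U_1\cup U_2)$ from $\bdry U_1$ to $\bdry U_2$. The $i$th
annulus and the surgery neighborhood of $J_i$ together shrink into a
neighborhood of a curve on $\bdry U_i$. So we may isotope $\gamma$ off
both of them. Let $R$ be the union of $U_1$, $U_2$ and a thin
neighborhood of $\gamma$. This is a genus two handlebody with three
properties:
\be
\item[(i)] $N_0-\Int R$ is excellent.
\item[(ii)] Every loop in $R$ is null-homotopic in $N_0$, since the
cores of $U_1$ and $U_2$ are.
\item[(iii)] In $N_0(J)$, the handlebody $R$ lies in a ball, namely a
regular neighborhood of $R\cup\Delta_1\cup\Delta_2$.
\ee

Using (E1) again, choose a knot $K$ which is excellent in $R$, and
make it Legendrian. It is null-homotopic in $N_0$ by (ii), and it is
excellent in $N_0$ by (i) and (E2). By (iii), it is smoothly isotopic
in $N_0(J)$ to a Legendrian knot in a Darboux ball which misses the
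torsion layer.

Smoothly isotopic Legendrian knots become Legendrian isotopic after
stabilization \cite{FT,DG}. Stabilize $K$ inside $R$, many times with
each sign. We may then assume that $tb(K)<0$, that $N=N_0(K)$ is
excellent by (E3), and that $K$ is Legendrian isotopic in $N_0(J)$
into the Darboux ball just mentioned.

It follows that $N(J)=N_0(J\cup K)$ contains a torsion layer. The
contact class of a manifold with convex boundary which contains a
torsion layer is zero \cite{GHV,HKM3}, so $c(N(J))=0$. Finally, since
$N(J)$ is obtained from $N$ by Legendrian surgery, there is a
homomorphism of sutured Floer homology groups which takes $c(N(J))$ to
$c(N)$ \cite{HKM2}. Therefore $c(N)=0$.
\end{proof}

\end{document}
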